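\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mRMSE}{\mathsf{mRMSE}}

\title{Differentially Private Counting on Trees\\ with One Exponential Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghazi, Kamath, Kumar, Manurangsi and Wu proved that the subtree counts of a
depth-$d$ tree can be released under $(\eps,\delta)$-differential privacy with
multiplicative error $\alpha$ and additive root mean squared error
$O(\alpha^{-3}(\eps^{-1}\log(2d/\delta)+1))$. We give a short proof of this
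theorem. Our algorithm rounds each count up or down to a fixed grid, choosing
the rounding by a single exponential mechanism, and we analyze it directly from
the definition of privacy. As by-products, $\alpha^{-3}$ becomes $\alpha^{-1}$,
and the error bound holds at all nodes with probability one.
\end{abstract}

\section{Introduction}

Differential privacy (DP) \cite{DMNS06,DKM06} limits how much a published
statistic can depend on any one person. For data given as a vector of counts,
it takes the following form.

\begin{definition}[Differential Privacy]
Inputs $x,x'$ are \emph{neighbors} if $\|x-x'\|_1=1$. A randomized algorithm
$\mathcal A$ is \emph{$(\eps,\delta)$-DP} if, for all neighbors $x,x'$ and all
events $S$,
\[
\Pr[\mathcal A(x)\in S]\le e^\eps\Pr[\mathcal A(x')\in S]+\delta .
\]
\end{definition}

\paragraph{Counts in Trees.}
Let $\T$ be a public finite rooted tree of any arity. Its \emph{depth} $d$ is
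the number of nodes on a longest root-to-leaf path.

\begin{problem}[Tree Aggregation]
The input $x$ gives each leaf $v$ a non-negative integer $x_v$. The
\emph{weight} $w_u$ of a node $u$ is the sum of $x_v$ over the leaves of the
subtree rooted at $u$. The task is to privately release an estimate
$\tilde w_u$ of every weight.
\end{problem}

\paragraph{Error Measure.}
One person can affect $d$ weights. Ghazi, Kamath, Kumar, Manurangsi and Wu
\cite{GKK23} showed that a purely additive error must grow like $\sqrt d$, and
proposed to discount an $\alpha$ fraction of the true weight.

\begin{definition}[\cite{GKK23}]
The \emph{$\alpha$-multiplicative maximum root mean squared error}
($\alpha$-$\mRMSE$) of an algorithm for tree aggregation is
\[
\sup_x\ \max_u\
\sqrt{\mathbb E\Big[\max\{|\tilde w_u-w_u|-\alpha w_u,\,0\}^2\Big]} .
\]
\end{definition}

Their main theorem \cite[Theorem 4.1]{GKK23} states that for all $\alpha>0$,
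$\eps>0$ and $\delta\in(0,1)$, some $(\eps,\delta)$-DP algorithm has
$\alpha$-$\mRMSE$
\begin{equation}\label{eq:old}
O\left(\frac1{\alpha^3}\left(\frac1\eps\log\frac{2d}\delta+1\right)\right).
\end{equation}

\subsection{Our Results}

We reprove \eqref{eq:old} for the whole range of parameters, in a stronger form.
We do not revisit the lower bounds of \cite{GKK23}.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
For $\alpha\in(0,1]$, there is an efficient $(\eps,\delta)$-DP algorithm whose
output always satisfies
$|\tilde w_u-w_u|\le\alpha w_u+O\big(\frac1{\alpha\eps}\log\frac{2d}\delta+1\big)$
at every node $u$.
\end{theorem}

The original proof has four stages. Table~\ref{tab:compare} shows what becomes
of each.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.55\textwidth}|p{0.36\textwidth}|}
\hline
\textbf{Stage in \cite{GKK23}} & \textbf{In this paper}\\
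\hline
A threshold classifier built from the sparse vector technique and truncated
Laplace noise (Lemma 4.3) & One exponential mechanism\\
\hline
An adaptive reduction from estimation to classification, analyzed by induction
over the thresholds (Lemma 4.6) & Not needed: there are no rounds\\
\hline
A schedule of per-round parameters and a private bound on the root weight
(Corollary 4.7) & One geometric series\\
\hline
A second mechanism that controls the error when the first one fails
(Lemma 3.3) & Not needed: every possible output is accurate\\
\hline
\end{tabular}
\caption{The two proofs of \eqref{eq:old}.}
\label{tab:compare}
\end{table}

\subsection{Proof Overview}

\paragraph{Rounding.}
We fix a grid whose gaps grow by a factor $1+\alpha$, and move each weight to
one of the two grid points around it. Any such rounding is accurate, so only
privacy needs an argument.

\paragraph{Chains.}
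Consecutive grid points are within a factor of two, whereas a node weighs at
least twice as much as the lighter of any two of its children. Hence the nodes
whose weights lie in one grid interval form paths without branching, which we
call chains. On each chain we choose a cut, round up above it, and round down
below it. A chain has at most $d+1$ cuts, which accounts for the $\log d$.

\paragraph{Privacy.}
One person affects at most one chain per grid interval, and the privacy loss on
that chain is inversely proportional to the length of the interval. These
losses form a geometric series. The chains themselves depend on the data, but
they change only through the at most $d$ nodes whose weights cross a grid
point. Such a node is very likely to be rounded to that grid point, and then it
has no influence on the other nodes.

\subsection{Relation to Earlier Work}

\paragraph{Borrowed Ideas.}
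Geometric thresholds with geometrically divided privacy loss come from
\cite{GKK23}, who point to earlier uses of increasing thresholds such as
\cite{BFM13}. Our chain lemma is the extreme case of their count of
``transition nodes''. It is also the halving argument behind heavy paths
\cite{ST83}, which have been used for privacy in \cite{KLM20} and, for counting
on trees, in \cite{BBGS24}. The exponential mechanism is due to McSherry and
Talwar \cite{MT07}, and using it to cut a monotone sequence is the standard way
to find a private quantile \cite{Smi11}. Letting its range depend on the data,
with the discrepancy charged to $\delta$, is also a known device
\cite{BNS13,CHS14,BGS21}; Step~3 in the proof of Lemma~\ref{lem:privacy} is a
routine calculation of this kind. What we add is a choice of range and score
for which a single such mechanism solves the whole problem.

\paragraph{Heavy-Node Classification.}
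Several later papers classify the nodes as above or below one threshold, up to
an additive margin. Biswas et al.\ \cite{BCK24} do this through hierarchical
heavy hitters. Their analysis was revised after an error was found in
\cite{LECB26}, and the revised margin, as reported in \cite{BCXY26}, contains a
$\log^2(1/\delta)$ term. Lebeda et al.\ \cite{LECB26} obtain margin
$\widetilde O_{\eps,\delta}(\sqrt{\log d})$ by noisy binary search over the
depths. Bao et al.\ \cite{BCXY26} combine that search with the target-charging
technique \cite{CL23} and obtain $O_{\eps,\delta}(\log\log d)$.

For fixed $\eps$ and $\delta$, the last two margins depend on $d$ more
favorably than our bound does, and they too hold with probability one. Their
noise, however, is calibrated to a growing number of tests per person, and we
do not see how to recover from them the sum $\log d+\log(1/\delta)$ in
\eqref{eq:old} when both $d$ and $\delta$ vary. A classifier also has to be
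composed over many thresholds before it estimates counts. Our contribution is
the short proof, and we claim no priority for its two by-products.

\subsection*{Paper Organization}
Section~\ref{sec:prelim} fixes terminology, Section~\ref{sec:upper} contains
the entire proof, and Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

Every node counts as its own ancestor. Two nodes are \emph{comparable} if one
is an ancestor of the other. We use three properties of the weights, each
immediate from their definition.
\begin{itemize}
\item[(W1)] If $u$ is an ancestor of $v$, then $w_u\ge w_v$.
\item[(W2)] If $u$ is a common ancestor of incomparable nodes $v,v'$, then
$w_u\ge w_v+w_{v'}$.
\item[(W3)] The weights of neighboring inputs differ by one along a single
root-to-leaf path, and agree elsewhere.
\end{itemize}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:main}
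Let $\alpha\in(0,1]$, $\eps>0$ and $\delta\in(0,1)$, and put
\[
L=\ln\frac{2d^2}\delta,\qquad B=4+\frac{16L}{\alpha\eps}.
\]
There is an $(\eps,\delta)$-DP algorithm for tree aggregation whose output
always satisfies $|\tilde w_u-w_u|\le\alpha w_u+B$ for all nodes $u$.
Consequently, \eqref{eq:old} is achievable for every $\alpha>0$.
\end{theorem}

Section~\ref{sec:rounding} describes the possible outputs,
Section~\ref{sec:private} selects one of them privately, and
Section~\ref{sec:together} deduces the theorem.

\subsection{A Rounding Problem}\label{sec:rounding}

Define \emph{gaps} $g_i=B(1+\alpha)^i$ for $i\ge0$, and \emph{grid points}
$t_0=B$ and $t_{i+1}=t_i+g_i$. Summing the gaps gives $g_i=B+\alpha(t_i-B)$.
Since $\alpha\le1$, we have
\begin{equation}\label{eq:grid}
4\le g_i\le t_i,\qquad
g_i\le\alpha t_i+B,\qquad
\sum_{i\ge0}\frac1{g_i}=\frac{1+\alpha}{\alpha B}\le\frac\eps{8L}.
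\end{equation}

\begin{definition}[Roundings]
Fix an input. A node $u$ is in \emph{band $i$} if $t_i\le w_u<t_{i+1}$, and its
\emph{allowed values} are then $t_i$ and $t_{i+1}$. A node with $w_u<t_0$ is
\emph{small}, and its only allowed value is $t_0$. A \emph{rounding} $y$ gives
each node $u$ an allowed value $y_u$, such that $y_u\ge y_v$ whenever $u$ is an
ancestor of $v$.
\end{definition}

\begin{lemma}[Chains]\label{lem:chains}
On each band, comparability is an equivalence relation.
\end{lemma}
\begin{proof}
If transitivity fails in band $i$, then the band contains incomparable nodes
$v,v'$ and a node $u$ comparable to both. In a tree, such a $u$ must be a common
ancestor of $v$ and $v'$. By (W2) and \eqref{eq:grid},
$w_u\ge2t_i\ge t_{i+1}$, a contradiction.
\end{proof}

We call the equivalence classes \emph{chains}. A chain has at most $d$ nodes,
and a root-to-leaf path meets at most one chain in each band.

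By (W1), allowed values satisfy the constraint $y_u\ge y_v$ automatically unless
$v$ and its ancestor $u$ lie in the same band, and hence in the same chain. A
rounding therefore amounts to a free choice of one \emph{cut} on each chain
$Q$: for some $j\in\{0,\dots,|Q|\}$, the top $j$ nodes of $Q$ are rounded up
and the others are rounded down.

\subsection{A Private Choice of Rounding}\label{sec:private}

Define the \emph{cost} of a node $u$ in band $i$, and the \emph{score} of a
rounding $y$, by
\[
c_u(y)=\max\left\{0,\ \frac{|y_u-w_u|}{g_i}-\frac12\right\},
\qquad
H(y)=4L\sum_{\text{chains }Q}\ \max_{u\in Q}c_u(y).
\]
Small nodes have cost $0$. So does any node rounded to a nearest grid point.

\begin{algo}\label{alg}
Output a rounding $y$ with probability $p(y)=e^{-H(y)}/Z$, where $Z$ is the sum
of $e^{-H}$ over all roundings.
\end{algo}

Since $H$ is a sum over chains, the algorithm cuts the chains independently. On
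a chain $Q$, it picks a cut with probability proportional to its \emph{mass}
$\exp(-4L\max_{u\in Q}c_u)$.

\begin{lemma}\label{lem:tail}
For every input and every node $u$, we have
$\Pr_{y\sim p}[c_u(y)\ge1/4]\le\delta/(2d)$.
\end{lemma}
\begin{proof}
We may assume that $u$ is not small. On the chain of $u$, rounding every node to
its nearest grid point, with ties going up, is a cut by (W1), and it has mass
$1$. There are at most $d$ other cuts, and each one with $c_u\ge1/4$ has mass at
most $e^{-L}$. The probability is thus at most $de^{-L}=\delta/(2d)$.
\end{proof}

\begin{lemma}\label{lem:privacy}
Algorithm~\ref{alg} is $(\eps,\delta)$-DP.
\end{lemma}
\begin{proof}
Let $x,x'$ be neighbors, in either order, and let $P$ be the path from (W3).
Primes denote quantities defined from $x'$. Let $E$ be the set of vectors that
are roundings for both inputs.

Call a node $u$ \emph{crossing} if some grid point $t_j$ satisfies
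$\min\{w_u,w'_u\}<t_j\le\max\{w_u,w'_u\}$. Crossing nodes lie on $P$, so there
are at most $d$ of them. Every other node is small for both inputs or lies in
the same band for both.

\medskip\noindent\emph{Step 1: $p(E)\ge1-\delta/2$ and $p'(E)\ge1-\delta/2$.}
Suppose that $u$ crosses $t_j$. Both of its weights are within $1$ of $t_j$,
and all gaps are at least $4$. So its allowed values are $\{t_j,t_{j+1}\}$ for
one input and $\{t_{j-1},t_j\}$ for the other (just $\{t_0\}$ if $j=0$). For
either input, the shared value $t_j$ costs $0$, and the other allowed value, if
there is one, costs at least $(g_i-1)/g_i-1/2\ge1/4$, where $i$ is the band of
$u$. Non-crossing nodes have the same allowed values for both inputs, and the
constraints $y_u\ge y_v$ do not depend on the input. Hence a rounding for either
input lies outside $E$ only if some crossing node costs at least $1/4$. The
claim follows from Lemma~\ref{lem:tail} and a union bound.

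\medskip\noindent\emph{Step 2: $|H(y)-H'(y)|\le\eps/2$ for all $y\in E$.}
In $y$, each crossing node takes its shared value, which costs $0$ for both
inputs. Costs are non-negative, so deleting the crossing nodes from their chains
(and dropping empty chains) changes neither $H(y)$ nor $H'(y)$. After this
deletion the two inputs have the same chains, because two nodes share a chain
exactly when they are comparable and in the same band. In band $i$, at most one
chain meets $P$. Its costs differ between the inputs by at most $1/g_i$, and the
costs on the other chains of the band do not differ at all. By \eqref{eq:grid},
\[
|H(y)-H'(y)|\le4L\sum_{i\ge0}\frac1{g_i}\le\frac\eps2 .
\]

\medskip\noindent\emph{Step 3: comparing $p$ and $p'$.}
By Steps 2 and 1,
\[
Z\ \ge\ \sum_{y\in E}e^{-H(y)}
\ \ge\ e^{-\eps/2}\sum_{y\in E}e^{-H'(y)}
\ \ge\ e^{-\eps/2}(1-\delta/2)\,Z' .
\]
Using Step 2 again, we get $(1-\delta/2)\,p(y)\le e^\eps p'(y)$ for all
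$y\in E$. Therefore every event $S$ satisfies
\[
p(S)\ \le\ p(S\cap E)+\delta/2
\ \le\ (1-\delta/2)\,p(S\cap E)+\delta
\ \le\ e^\eps p'(S)+\delta .\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde w$ be the output of Algorithm~\ref{alg}, which is
$(\eps,\delta)$-DP by Lemma~\ref{lem:privacy}. A small node has error at most
$t_0=B$. A node $u$ in band $i$ has error at most
$g_i\le\alpha t_i+B\le\alpha w_u+B$.

It follows that for $\alpha\le1$ the $\alpha$-$\mRMSE$ is at most
$B\le4+\frac{32}{\alpha\eps}\ln\frac{2d}\delta$, which is within the bound
\eqref{eq:old}. For $\alpha>1$, the constant output $0$ has
$\alpha$-$\mRMSE$ zero.
\end{proof}

\paragraph{Running Time.}
By (W1), the chains are obtained by linking each node to its parent when the two
are in the same band. The masses of all cuts of a chain follow from the prefix
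maxima of the costs of rounding up and the suffix maxima of the costs of
rounding down. The algorithm thus runs in time linear in the size of $\T$,
counting real arithmetic, floors, $\exp$, $\ln$ and uniform sampling as single
operations.

\section{Conclusions}\label{sec:conclusions}

Once a multiplicative error is allowed, it is enough to round each weight within
an interval whose endpoints differ by a factor of at most two. The nodes with
weights in such an interval form paths, and each path needs only one private
cut. This gives the theorem of \cite{GKK23} with additive error
$O\big(\frac1{\alpha\eps}\log\frac{2d}\delta+1\big)$.

The depth enters the proof twice, through the number of cuts of a chain and the
number of crossing nodes. Ghazi et al.\ raised the possibility of error
$O_{\eps,\delta}(\alpha^{-1}\log^*d)$. Choosing a cut is a form of the interior
point problem, so the algorithms for that problem, such as \cite{KLM20}, are
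natural candidates for lowering the dependence on $d$. We do not pursue this
here.

\begin{thebibliography}{BCXY26}

\bibitem[BBGS24]{BBGS24}
G.~Bernardini, P.~Bille, I.~L. G{\o}rtz, and T.~A. Steiner.
Differentially private substring and document counting with near-optimal error.
arXiv:2412.13813, 2024.

\bibitem[BCK+24]{BCK24}
A.~Biswas, G.~Cormode, Y.~Kanza, D.~Srivastava, and Z.~Zhou.
Differentially private hierarchical heavy hitters.
\emph{Proc. ACM Manag. Data} (PODS), 2024. doi:10.1145/3695826. Revised 2026.

\bibitem[BCXY26]{BCXY26}
E.~Bao, G.~Cormode, X.~Xiao, and T.~Yu.
BetweenCut: Private heavy-node classification with doubly logarithmic error in
tree height. arXiv:2610.10075, 2026.

\bibitem[BFM+13]{BFM13}
J.~Bolot, N.~Fawaz, S.~Muthukrishnan, A.~Nikolov, and N.~Taft.
Private decayed predicate sums on streams. In \emph{ICDT}, 2013.

\bibitem[BGS+21]{BGS21}
G.~Brown, M.~Gaboardi, A.~Smith, J.~Ullman, and L.~Zakynthinou.
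Covariance-aware private mean estimation without private covariance estimation.
In \emph{NeurIPS}, 2021.

\bibitem[BNS13]{BNS13}
A.~Beimel, K.~Nissim, and U.~Stemmer.
Private learning and sanitization: Pure vs.\ approximate differential privacy.
In \emph{APPROX-RANDOM}, 2013.

\bibitem[CHS14]{CHS14}
K.~Chaudhuri, D.~Hsu, and S.~Song.
The large margin mechanism for differentially private maximization.
In \emph{NIPS}, 2014.

\bibitem[CL23]{CL23}
E.~Cohen and X.~Lyu.
The target-charging technique for privacy analysis across interactive
computations. In \emph{NeurIPS}, 2023.

\bibitem[DKM+06]{DKM06}
C.~Dwork, K.~Kenthapadi, F.~McSherry, I.~Mironov, and M.~Naor.
Our data, ourselves: Privacy via distributed noise generation.
In \emph{EUROCRYPT}, 2006.

\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

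\bibitem[GKK+23]{GKK23}
B.~Ghazi, P.~Kamath, R.~Kumar, P.~Manurangsi, and K.~Wu.
On differentially private counting on trees.
In \emph{ICALP}, pages 66:1--66:18, 2023.
Statement numbers refer to arXiv:2212.11967.

\bibitem[KLM+20]{KLM20}
H.~Kaplan, K.~Ligett, Y.~Mansour, M.~Naor, and U.~Stemmer.
Privately learning thresholds: Closing the exponential gap.
In \emph{COLT}, 2020.

\bibitem[LECB26]{LECB26}
C.~J. Lebeda, D.~Erb, T.~Cebere, and A.~Bellet.
Lumberjack: Better differentially private random forests through heavy hitter
detection in trees. arXiv:2605.22756, 2026.

\bibitem[MT07]{MT07}
F.~McSherry and K.~Talwar.
Mechanism design via differential privacy. In \emph{FOCS}, 2007.

\bibitem[Smi11]{Smi11}
A.~Smith.
Privacy-preserving statistical estimation with optimal convergence rates.
In \emph{STOC}, 2011.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
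\emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\end{thebibliography}
\end{document}
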